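\documentclass{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\intwitt}{W_{O_K}^a(O_{\bar{K}})}
\newcommand{\modular}{\mathfrak{F}}
\newcommand{\upper}{\mathfrak{H}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idb}{\mathfrak{b}}
\newcommand{\idl}{\mathfrak{l}}
\newcommand{\idp}{\mathfrak{p}}
\newcommand{\idP}{\mathfrak{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Oh}{\widehat{O}_K}
\newcommand{\Gal}{\mathrm{Gal}}

\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A direct proof of the modularity theorem\\ for algebraic Witt vectors}
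\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For an imaginary quadratic field $K$, Uramoto's \emph{modularity theorem} identifies the ring $E_K$ of algebraic Witt vectors with the algebra $M_K$ of vectors given by special values of deformation families of modular functions. We give a short proof that starts from the definition of Witt vectors and quotes only textbook class field theory and complex multiplication. Over any number field, two congruence computations show that the algebraic Witt vectors are the twists, by the Artin map, of equivariant periodic functions on $\Oh$. Over an imaginary quadratic field, Shimura's reciprocity law puts every modular vector in this form, and Lagrange interpolation gives the converse. The proof also shows that each algebraic Witt vector is a polynomial over $K$ in two modular vectors, which come from the $j$-function and one Fricke function.
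\end{abstract}

\section{Introduction}
\label{s1}
The subject of this paper is the modularity theorem of Uramoto \cite{U3}. It compares two algebras of vectors $\xi=(\xi_\ida)$ indexed by the monoid $I_K$ of nonzero integral ideals of an imaginary quadratic field $K$. The first, $E_K=K\otimes\intwitt$, is defined by congruences: it is spanned by the Witt vectors that are integral over $O_K$ (\S\ref{s2.1}). The second, $M_K$, is defined analytically: it is spanned by the \emph{modular vectors} $\widehat f$, whose components are special values of a family $f$ of modular functions parametrized by $M_2(\Zh)$ (\S\ref{s4.1}). The basic modular vectors are $\widehat j$ and the vectors $\widehat f_a$ attached to the Fricke functions $f_a$ ($a\in\Q^2/\Z^2$). We prove the theorem in the following form:

\begin{mainthm}[modularity theorem]
For every imaginary quadratic field $K$, we have, inside $(K^{ab})^{I_K}$,
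\[
 E_K \;=\; M_K \;=\; \bigcup_{N\geq 1} K\bigl[\,\widehat j,\ \widehat f_{(0,1/N)}\bigr].
\]
\end{mainthm}

\noindent
The first identity is the main theorem of \cite{U3} (Theorem 4.2.1 there). The second contains Theorem 4.3.1 \cite{U3}, according to which the $\widehat f_a$ generate $E_K$, and adds that two of them suffice for any given vector.

\paragraph{Background}
The proof in \cite{U3} has three stages. First, $E_K$ is identified with the algebra of locally constant Galois-equivariant functions on the Deligne--Ribet monoid $DR_K$ \cite{DR}. This combines an arithmetic analogue of Christol's theorem \cite{U2}, the classification by Borger and de Smit of finite \'etale $\Lambda$-rings with integral models \cite{BdS}, and a description of the galois objects in the category of these rings. Second, $DR_K$ is interpreted as a space of lattices \cite{CMR,Y}, and Shimura's reciprocity law gives $M_K\subseteq E_K$. Third, the reverse inclusion is deduced from Neshveyev's uniqueness theorem (appendix to \cite{Y}). Its hypotheses are checked by constructing idempotents and by using the generation of ray class fields by Fricke values. The statement on the generators $\widehat f_a$ takes a further argument, based on ramification. The sequel \cite{U4} treats CM fields by theta functions, and relies on the same first stage.

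\paragraph{Contribution}
Of these ingredients we keep only Shimura's law. The proof is organized around the substitution
\begin{equation}
\label{twist}
 \xi_{(s)} \;=\; [s]\,\varphi(s),
\end{equation}
where $s$ is an integral finite idele, $(s)$ is its ideal and $[s]$ is its Artin symbol. In \S\ref{s3} we show, for any number field, that $\xi\in E_K$ if and only if $\varphi(s)$ lies in $K^{ab}$ and depends only on $s$ modulo some integer. Each direction is a short computation with the congruences that define Witt vectors.

In \S\ref{s4} we apply this to an imaginary quadratic field. For a modular vector, $\varphi$ is obtained by evaluating the members of the family at one fixed point of the upper half plane, so its periodicity is evident. For $\widehat f_{(0,1/N)}$ it is $x\mapsto h(x/N)$, where $h$ is the Weber function. Conversely, any $\varphi$ is a function of $h(x/N)$ for a suitable $N$. It is therefore an interpolation polynomial in $h(x/N)$, and the uniqueness of that polynomial forces its coefficients into the Hilbert class field. This gives both identities of the theorem at once.

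\paragraph{Related works}
Several ideas below come from earlier work. The statement proved in \S\ref{s3} is a reformulation of Corollary 3.1.6 \cite{U3} in the adelic coordinates of \cite{DR,Y}; what we contribute there is the direct proof. Our congruences are variants of those in Dwork's lemma, and the induction in Lemma \ref{dwork} is that of Lemma 3.1 \cite{U2} with a Frobenius element inserted. The use of Chebotarev's theorem to obtain abelian extensions, and the idea of building an integral model around the unramified part, are due to Borger and de Smit \cite{BdS}. The closest antecedent of \S\ref{s4.3} is their description of ray class algebras by periodic loci on the target of the Weber function, which builds on Gurney's thesis \cite{G}. Our interpolation step adapts the classical proof that Weber values generate ray class fields (Chapter 10 \cite{Lang}). None of these results is assumed.

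\section{Preliminaries}
\label{s2}
This section fixes notation and lists the results that we quote. Let $K\subseteq\C$ be a number field, $\bar K$ its algebraic closure in $\C$, and $K^{ab}$ its maximal abelian extension. For a maximal ideal $\idp$ of $O_K$, we write $N\idp$ for its norm, $v_\idp$ for the valuation, and $O_\idp\subseteq K_\idp$ for the completions. We put $\Oh=\prod_\idp O_\idp$ and $\Oh^\natural=\Oh\cap\Ad_{K,f}^*$. The map $s\mapsto(s):=s\Oh\cap K$ induces a bijection $\Oh^\natural/\Oh^*\to I_K$. An element of $K_\idp^*$ is regarded as an idele with all other components equal to $1$.

\subsection{Witt vectors}
\label{s2.1}
Let $\psi_\idp$ be the shift $(\psi_\idp\xi)_\ida=\xi_{\idp\ida}$ on $\bar K^{I_K}$. The ring of \emph{Witt vectors} \cite{Borger} is the intersection $W=W_{O_K}(O_{\bar K})$ of the $O_K$-algebras
\[
 U_0=O_{\bar K}^{I_K},\qquad U_{n+1}=\{\xi\in U_n\mid \psi_\idp\xi-\xi^{N\idp}\in\idp U_n\text{ for all }\idp\}.
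\]
Let $W^a=\intwitt$ be the integral closure of $O_K$ in $W$. The ring of \emph{algebraic Witt vectors} is $E_K=K\otimes_{O_K}W^a$, which we identify with the $K$-span of $W^a$ in $\bar K^{I_K}$. For $r\in\idp^{-1}$ put
\[
 \delta_{\idp,r}\,\xi:=r\,(\psi_\idp\xi-\xi^{N\idp}).
\]

\begin{lem}
\label{basic}
\begin{enumerate}
\item $W$ is the largest subset of $O_{\bar K}^{I_K}$ that is stable under all $\delta_{\idp,r}$.
\item A vector $\xi\in W$ lies in $W^a$ if and only if it has finitely many distinct components.
\item Let $J$ be an ideal of a commutative ring, $q\geq2$ an integer lying in $J$, and $n\geq1$. If $c\equiv c'\bmod J^n$, then $c^q\equiv c'^q\bmod J^{n+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $\idp$ is invertible, $U_{n+1}$ consists of those $\xi\in U_n$ for which all $\delta_{\idp,r}\xi$ lie in $U_n$. So $W$ is stable, and by induction any stable subset of $U_0$ lies in every $U_n$. (2) Both conditions say that the components are roots of a single monic polynomial over $O_K$. (3) By the binomial theorem, $c^q-c'^q$ lies in the ideal generated by $q(c-c')$ and $(c-c')^2$.
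\end{proof}

\subsection{Class field theory}
\label{s2.2}
Let $L/K$ be a finite Galois extension and $\idP$ a prime of $L$ over $\idp$, possibly ramified. By a \emph{Frobenius element at $\idP$} we mean any $\sigma\in\Gal(L/K)$ such that $\sigma c\equiv c^{N\idp}\bmod\idP$ for all $c\in O_L$. We denote the Artin homomorphism by $[-]:\Ad_{K,f}^*\to\Gal(K^{ab}/K)$, and use the following facts (Chapters V--VII \cite{Neukirch}):
\begin{itemize}
\item[(A1)] (Chebotarev.) Each element of $\Gal(L/K)$ is a Frobenius element at infinitely many primes of $L$.
\item[(A2)] If $L/K$ is abelian, there is an integer $D\geq1$ such that $[u]$ is trivial on $L$ for all $u\in\Oh^*\cap(1+D\Oh)$.
\item[(A3)] If $L/K$ is abelian, then $[O_\idp^*]$ restricts onto the inertia group of $\idp$ in $\Gal(L/K)$. For every prime element $\pi$ of $K_\idp$, the symbol $[\pi]$ restricts to a Frobenius element at each $\idP\mid\idp$.
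\item[(A4)] If $K$ is imaginary quadratic, then $[K^*]=1$, and the fixed field of $[\Oh^*]$ is the Hilbert class field of $K$.
\end{itemize}

\subsection{Modular functions}
\label{s2.3}
Here $K$ is imaginary quadratic. Write $O_K=\Z\tau_K+\Z$ with $\tau_K$ in the upper half plane $\upper$, and let $\omega$ be the column vector $(\tau_K,1)^t$. The rule $\rho(x)\omega=x\omega$ defines a ring homomorphism $\rho:\Ad_{K,f}\to M_2(\Ad_{\Q,f})$, which maps $\Oh$ into $M_2(\Zh)$.

Let $\modular$ be the field of modular functions of finite level that are rational over $\Q^{ab}$ (\S6.2 \cite{Shimura}). Put $e=\#O_K^*/2\in\{1,2,3\}$. For a nonzero row vector $a=(a_1,a_2)\in\Q^2/\Z^2$, the \emph{Fricke function} is
\[
 f_a(\tau)=c_e(\tau)\,\wp(a_1\tau+a_2;\,\Z\tau+\Z)^e,\qquad
 c_1=\frac{g_2g_3}{\Delta},\quad c_2=\frac{g_2^2}{\Delta},\quad c_3=\frac{g_3}{\Delta}.
\]
As in \cite{U3}, we set $f_0:=j$. All these functions belong to $\modular$ and are holomorphic on $\upper$. We use the following facts:
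\begin{itemize}
\item[(S1)] (\S\S6.1, 6.2, 6.6 \cite{Shimura}.) The group $GL_2(\Ad_{\Q,f})$ acts on the field $\modular$ from the right, with $F^\alpha=F\circ\alpha$ for $\alpha\in GL_2^+(\Q)$, and $f_a^{\,g}=f_{ag}$ for $g\in GL_2(\Zh)$ and all $a\in\Q^2/\Z^2$. (The cases $e=2,3$ follow from the case $e=1$, since $c_e/c_1^e\in\Q(j)$.)
\item[(S2)] (Shimura's reciprocity law, Theorem 6.31 \cite{Shimura}.) If $F\in\modular$ is finite at $\tau_K$, then $F(\tau_K)\in K^{ab}$, and $[s]\,F(\tau_K)=F^{\rho(s)^{-1}}(\tau_K)$ for all $s\in\Ad_{K,f}^*$.
\item[(S3)] (Theorem 5.7 \cite{Shimura}.) The Hilbert class field of $K$ is $K(j(\tau_K))$.
\end{itemize}

\section{Witt vectors and periodic functions}
\label{s3}
In this section $K$ is an arbitrary number field. We state the description of $E_K$ in \S\ref{s3.1}, and prove its two inclusions in \S\ref{s3.2} and \S\ref{s3.3}.

\subsection{Periodic functions}
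\label{s3.1}
\begin{defn}[the algebra $\Phi_K$]
Let $\Phi_K$ be the $K$-algebra of functions $\varphi:\Oh\to K^{ab}$ that are
\begin{enumerate}
\item \emph{periodic}: $\varphi(x)$ depends only on $x\bmod D\Oh$ for some integer $D\geq1$, called a \emph{period};
\item \emph{equivariant}: $\varphi(ux)=[u]^{-1}\varphi(x)$ for all $u\in\Oh^*$ and $x\in\Oh$.
\end{enumerate}
For $\varphi\in\Phi_K$, define $\widetilde\varphi\in(K^{ab})^{I_K}$ by $\widetilde\varphi_{(s)}:=[s]\,\varphi(s)$ for $s\in\Oh^\natural$.
\end{defn}

By equivariance, $\widetilde\varphi_{(s)}$ depends only on the ideal $(s)$. The map $\varphi\mapsto\widetilde\varphi$ is a homomorphism of $K$-algebras.

\begin{thm}
\label{periodic}
We have $E_K=\{\widetilde\varphi\mid\varphi\in\Phi_K\}$.
\end{thm}

\subsection{From Witt vectors to periodic functions}
\label{s3.2}
The starting point is that the shift $\psi_\idp$ approximates every Frobenius element over $\idp$, even when $\idp$ ramifies:

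\begin{lem}
\label{dwork}
Let $L/K$ be a finite Galois extension, and let $\sigma$ be a Frobenius element at $\idP\mid\idp$. For all $\xi\in W\cap L^{I_K}$, all $n\geq0$, and all $\ida$ divisible by $\idp^n$, we have
\[
 \xi_{\idp\ida}\equiv\sigma\xi_\ida \mod \idP^{n+1}.
\]
\end{lem}
\begin{proof}
Put $q=N\idp$ and choose $r\in\idp^{-1}$ with $v_\idp(r)=-1$. Then $\eta:=\delta_{\idp,r}\xi$ again lies in $W\cap L^{I_K}$, and
\[
 \xi_{\idp\ida}=\xi_\ida^q+r^{-1}\eta_\ida\qquad(\ida\in I_K).
\]
This proves the case $n=0$. For $n\geq1$ write $\ida=\idp\idb$, so that
\[
 \xi_{\idp\ida}-\sigma\xi_\ida=\bigl(\xi_{\idp\idb}^q-(\sigma\xi_\idb)^q\bigr)+r^{-1}\bigl(\eta_{\idp\idb}-\sigma\eta_\idb\bigr).
\]
The first term has $\idP$-adic valuation at least $n+1$, by the induction hypothesis for $\xi$ and Lemma \ref{basic}\,(3). So does the second, by the induction hypothesis for $\eta$.
\end{proof}

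For a vector with finitely many distinct components, sufficiently deep congruences are equalities. This yields the first inclusion:

\begin{prop}
\label{forward}
Every $\xi\in W^a$ is of the form $\widetilde\varphi$ with $\varphi\in\Phi_K$.
\end{prop}
\begin{proof}
The conjugates over $K$ of the components of $\xi$ form a finite set $V$; put $L=K(V)$. Choose an integer $D\geq1$ such that $v_\idP(c-c')\leq v_\idp(D)$ for all distinct $c,c'\in V$ and all primes $\idP\mid\idp$ of $L$. By Lemma \ref{dwork}, every Frobenius element $\sigma$ at a prime over $\idp$ satisfies
\begin{equation}
\label{exact}
 \xi_{\idp\ida}=\sigma\xi_\ida\qquad\text{whenever } v_\idp(\ida)\geq v_\idp(D).
\end{equation}

We first see that $L/K$ is abelian. By (A1), any $\sigma,\sigma'\in\Gal(L/K)$ are Frobenius elements over some primes $\idp,\idp'$ not dividing $D$. Then $\sigma\sigma'\xi_\ida=\xi_{\idp\idp'\ida}=\sigma'\sigma\xi_\ida$ for all $\ida$. Hence all commutators fix the components of $\xi$, and $L\subseteq K^{ab}$. Replacing $D$ by a multiple, we may assume that it also satisfies (A2).

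Now define $\varphi(s):=[s]^{-1}\xi_{(s)}\in L$ for $s\in\Oh^\natural$. Clearly $\varphi(us)=[u]^{-1}\varphi(s)$ for $u\in\Oh^*$. If $s_\idp\in DO_\idp$, then (\ref{exact}) and (A3) give $\varphi(\pi s)=\varphi(s)$ for \emph{every} prime element $\pi$ of $K_\idp$. Each nonzero $y\in\idp O_\idp$ is a product of prime elements, so also $\varphi(ys)=\varphi(s)$. Consequently, if $s,t\in\Oh^\natural$ differ only at $\idp$, and $s_\idp,t_\idp\in DO_\idp$, then
\begin{equation}
\label{replace}
 \varphi(s)=\varphi(\pi t_\idp\cdot s)=\varphi(\pi s_\idp\cdot t)=\varphi(t).
\end{equation}

We claim that $\varphi(s)=\varphi(t)$ whenever $s,t\in\Oh^\natural$ are congruent modulo $D^2\Oh$. Consider the finitely many primes $\idp$ that divide $D$, $(s)$ or $(t)$. If $s_\idp\in DO_\idp$, then also $t_\idp\in DO_\idp$, and by (\ref{replace}) we may replace $t_\idp$ by $s_\idp$. Otherwise,
\[
 v_\idp(t_\idp/s_\idp-1)\geq 2v_\idp(D)-v_\idp(s_\idp)>v_\idp(D).
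\]
After these replacements $u:=t/s$ lies in $\Oh^*\cap(1+D\Oh)$. Thus $\varphi(t)=[u]^{-1}\varphi(s)=\varphi(s)$, as claimed.

Every residue class modulo $D^2\Oh$ meets $\Oh^\natural$. Therefore $\varphi$ extends to a function on $\Oh$ of period $D^2$. This extension is still equivariant, and $\widetilde\varphi=\xi$.
\end{proof}

\subsection{From periodic functions to Witt vectors}
\label{s3.3}
For the other inclusion we exhibit a large subring of $\Phi_K$ that is stable under the operators $\delta_{\idp,r}$. Let $A$ be the ring of integers of $K^{ab}$. Let $1_\idp\in\Oh$ be the idempotent whose component is $0$ at $\idp$ and $1$ at all other primes.

\begin{prop}
\label{backward}
For every $\varphi\in\Phi_K$, some nonzero integer multiple of $\widetilde\varphi$ lies in $W^a$.
\end{prop}
\begin{proof}
Let $B$ be the $O_K$-algebra of those $A$-valued $\varphi\in\Phi_K$ that satisfy, at every prime $\idp$,
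\begin{equation}
\label{lipschitz}
 \varphi(x)\equiv\varphi(1_\idp x)\mod\idp^{n+1}A\qquad(n\geq0,\ x\in\idp^n\Oh).
\end{equation}
Every $\varphi\in\Phi_K$ has a nonzero integer multiple in $B$. Indeed, $\varphi$ has finitely many values, so we may assume that they lie in $A$. Let $D$ be a period of $\varphi$, and let $x\in\idp^n\Oh$. If $n\geq v_\idp(D)$, then $\varphi(x)=\varphi(1_\idp x)$; otherwise $D\in\idp^{n+1}$. Hence $D\varphi\in B$.

The components of $\widetilde\varphi$ are conjugates of the values of $\varphi$, so they are finite in number. By Lemma \ref{basic}\,(1) and (2), it remains to prove that $\{\widetilde\varphi\mid\varphi\in B\}$ is stable under each $\delta_{\idp,r}$.

Fix $\varphi\in B$, a prime $\idp$ of norm $q$, and a prime element $\pi$ of $K_\idp$. The function $x\mapsto[\pi]\varphi(\pi x)$ lies in $B$, and its vector is $\psi_\idp\widetilde\varphi$. Therefore the function
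\[
 \theta(x):=[\pi]\varphi(\pi x)-\varphi(x)^q
\]
lies in $B$, and $\delta_{\idp,r}\widetilde\varphi=\widetilde{r\theta}$. We must show that $r\theta\in B$ for all $r\in\idp^{-1}$.

Let $x\in\idp^n\Oh$ and put $c=\varphi(1_\idp x)$. Note that $\pi1_\idp=1_\idp$. Applying (\ref{lipschitz}) to $\pi x$ gives $\varphi(\pi x)\equiv c\bmod\idp^{n+2}A$. Applying it to $x$, and using Lemma \ref{basic}\,(3), gives $\varphi(x)^q\equiv c^q\bmod\idp^{n+2}A$. Thus
\begin{equation}
\label{gain}
 \theta(x)\equiv[\pi]c-c^q=\theta(1_\idp x)\mod\idp^{n+2}A.
\end{equation}
Moreover $u1_\idp=1_\idp$ for $u\in O_\idp^*$, so equivariance shows that $[O_\idp^*]$ fixes $c$. By (A3), $\idp$ is unramified in $K(c)$, and $[\pi]c-c^q$ lies in every prime of $K(c)$ over $\idp$. Hence $[\pi]c-c^q\in\idp A$. By (\ref{gain}) with $n=0$, all values of $\theta$ lie in $\idp A$.

It follows that $r\theta$ is $A$-valued, and by (\ref{gain}) it satisfies (\ref{lipschitz}) at $\idp$. At a prime $\idl\neq\idp$ we have, for $x\in\idl^n\Oh$,
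\[
 \theta(x)-\theta(1_\idl x)\in\idp A\cap\idl^{n+1}A=\idp\,\idl^{n+1}A,
\]
so $r\theta$ satisfies (\ref{lipschitz}) there too. Hence $r\theta\in B$.
\end{proof}

Propositions \ref{forward} and \ref{backward} together prove Theorem \ref{periodic}.

\section{The modularity theorem}
\label{s4}
From now on $K$ is imaginary quadratic, and the notation of \S\ref{s2.3} is in force. After recalling modular vectors (\S\ref{s4.1}), we compute their periodic functions (\S\ref{s4.2}) and show that these generate $\Phi_K$ (\S\ref{s4.3}).

\subsection{Modular vectors}
\label{s4.1}
The following two notions are those of \S4.1 \cite{U3}.

\begin{defn}[Witt deformation]
A \emph{Witt deformation} is a family $f=(f_m)_{m\in M_2(\Zh)}$ of functions $f_m\in\modular$ such that $f_{mg}=f_m^{\,g}$ for all $g\in GL_2(\Zh)$, and such that $f_m$ depends only on $m\bmod N$ for some $N\geq1$.
\end{defn}

\begin{defn}[modular vector]
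Let $f$ be a Witt deformation such that every $f_m$ is finite at $\tau_K$. For $\ida\in I_K$, choose a $\Z$-basis $w=(w_1,w_2)^t$ of $\ida^{-1}$ with $w_1/w_2\in\upper$, and let $m\in M_2(\Z)\cap GL_2^+(\Q)$ be the matrix with $\omega=mw$. The \emph{modular vector} $\widehat f$ has components
\begin{equation}
\label{modvec}
 \widehat f_\ida:=f_m(w_1/w_2).
\end{equation}
We write $M_K$ for the $K$-span of all modular vectors.
\end{defn}

Lemma \ref{reciprocity} below shows in particular that (\ref{modvec}) is finite, independent of $w$, and contained in $K^{ab}$. Sums and products of Witt deformations are again Witt deformations, so $M_K$ is a $K$-algebra.

\begin{rem}[comparison with \cite{U3}]
In \cite{U3}, $\widehat f$ is defined by composing $f$ with the maps
\[
 I_K\to DR_K\simeq\Oh\times_{\Oh^*}(\Ad_{K,f}^*/K^*)\to\{\Q\text{-lattices}\}/\C^*\simeq SL_2(\Z)\backslash(M_2(\Zh)\times\upper).
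\]
Formula (\ref{modvec}) spells out this composite. The ideal $\ida=(s)$ goes to the class of $(s,s^{-1})$. A pair $(x,t)$ goes to the lattice $t\Oh\cap K$, marked by multiplication by $xt$ on $K/O_K$. Hence $\ida$ goes to $\ida^{-1}$, marked by the natural map $K/O_K\to K/\ida^{-1}$. In coordinates this marking is $a\mapsto a\omega=amw$ for $a\in\Q^2/\Z^2$, which is the marked lattice represented by $(m,w_1/w_2)$. Also, $M_K$ is written there as a tensor product with $K$; as a subalgebra of $(K^{ab})^{I_K}$ it is the $K$-span (cf.\ Remark 4.1.8 \cite{U3}).
\end{rem}

\begin{ex}[Fricke functions]
\label{fricke}
By (S1), the family $m\mapsto f_{am}$ is a Witt deformation for each $a\in\Q^2/\Z^2$. We denote its modular vector by $\widehat f_a$. For $a=0$ this is the vector $\widehat j=(j(\ida^{-1}))_\ida$.
\end{ex}

\subsection{The modularity theorem}
\label{s4.2}
We now turn to the theorem of \S\ref{s1}.

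\begin{thm}[modularity theorem]
\label{main}
We have $E_K=M_K=\bigcup_{N\geq1}K[\,\widehat j,\widehat f_{(0,1/N)}]$.
\end{thm}

The union on the right is contained in $M_K$ by Example \ref{fricke}. The next lemma, together with Theorem \ref{periodic}, gives $M_K\subseteq E_K$. In \S\ref{s4.3} we close the circle by showing that $E_K$ is contained in the union.

\begin{lem}
\label{reciprocity}
Let $f$ be a Witt deformation such that every $f_m$ is finite at $\tau_K$. Then the function $\varphi_f(x):=f_{\rho(x)}(\tau_K)$ belongs to $\Phi_K$, and $\widehat f=\widetilde{\varphi_f}$.
\end{lem}
\begin{proof}
The function $\varphi_f$ is periodic because $f$ is. By (S2), it takes values in $K^{ab}$, and for $u\in\Oh^*$ we have
\[
 \varphi_f(ux)=f_{\rho(x)}^{\,\rho(u)}(\tau_K)=[u]^{-1}\varphi_f(x).
\]
Let $\ida=(s)$, and take $w$ and $m$ as in (\ref{modvec}). The entries of $sw$ form a $\Zh$-basis of $s\ida^{-1}\Oh=\Oh$, so $sw=g\omega$ for some $g\in GL_2(\Zh)$. Then $s\omega=m(sw)=mg\omega$, that is, $\rho(s)=mg$. By (S2) and (S1),
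\[
 [s]\,\varphi_f(s)=(f_m^{\,g})^{g^{-1}m^{-1}}(\tau_K)=f_m(m^{-1}\tau_K)=f_m(w_1/w_2).\qedhere
\]
\end{proof}

\subsection{Explicit generators}
\label{s4.3}
Define the \emph{Weber function} $h:K/O_K\to\C$ by $h(a\omega):=f_a(\tau_K)$ for $a\in\Q^2/\Z^2$. Thus $h(0)=j(\tau_K)$, and $h(z)=c_e(\tau_K)\,\wp(z;O_K)^e$ for $z\neq0$. The ring $\Oh$ acts on $K/O_K=\Ad_{K,f}/\Oh$, and $a\rho(x)\omega=x\cdot a\omega$. So the function that Lemma \ref{reciprocity} attaches to $\widehat f_a$ is $x\mapsto h(x\cdot a\omega)$. In particular,
\begin{equation}
\label{two}
 \widehat j\ \text{ comes from the constant } j(\tau_K),\qquad
 \widehat f_{(0,1/N)}\ \text{ comes from }\ h_N(x):=h(x/N),
\end{equation}
and $h_N\in\Phi_K$.

\begin{lem}
\label{weber}
There is an integer $d\geq1$ such that, for $z,z'\in K/O_K$, the equality $h(z)=h(z')$ implies $dz'=\epsilon\,dz$ for some $\epsilon\in O_K^*$.
\end{lem}
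\begin{proof}
We have $c_e(\tau_K)\neq0$, since $g_2(\tau_K)$ vanishes only for $e=3$ and $g_3(\tau_K)$ only for $e=2$. Moreover $\wp(\epsilon z)=\epsilon^{-2}\wp(z)$ for $\epsilon\in O_K^*$, and $\epsilon^{-2}$ runs through all $e$-th roots of unity. So if $z,z'\neq0$ and $h(z)=h(z')$, then $\wp(z')=\wp(\epsilon z)$ for some $\epsilon\in O_K^*$, whence $z'=\pm\epsilon z$.

In particular the set $h^{-1}(h(0))$ is finite. Let $d\geq1$ annihilate it. In the remaining case, where $z$ or $z'$ is $0$, both lie in this set, and $dz=dz'=0$.
\end{proof}

\begin{prop}
\label{interpolation}
Let $\varphi\in\Phi_K$ have period $D$, and put $N=dD$. Then $\widetilde\varphi=Q(\widehat j,\widehat f_{(0,1/N)})$ for some polynomial $Q\in K[Y,X]$.
\end{prop}
\begin{proof}
Suppose that $h_N(x)=h_N(y)$. By Lemma \ref{weber}, $y\equiv\epsilon x\bmod D\Oh$ for some $\epsilon\in O_K^*$. Since $[\epsilon]=1$ by (A4), we get $\varphi(y)=\varphi(\epsilon x)=\varphi(x)$. Thus $\varphi(x)$ depends only on $h_N(x)$, which ranges over a finite set $T\subseteq K^{ab}$. By Lagrange interpolation, there is a unique $P\in K^{ab}[X]$ of degree less than $\#T$ such that
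\[
 P(h_N(x))=\varphi(x)\qquad(x\in\Oh).
\]
Apply $[u]$ to this identity, for $u\in\Oh^*$. Both $h_N$ and $\varphi$ are equivariant, so
\[
 ([u]P)\bigl(h_N(u^{-1}x)\bigr)=\varphi(u^{-1}x)\qquad(x\in\Oh).
\]
Uniqueness gives $[u]P=P$. By (A4) and (S3), the coefficients of $P$ lie in $K(j(\tau_K))=K[j(\tau_K)]$. Hence $\varphi=Q(j(\tau_K),h_N)$ for some $Q\in K[Y,X]$. Now apply the homomorphism $\varphi\mapsto\widetilde\varphi$ and use (\ref{two}).
\end{proof}

By Theorem \ref{periodic}, every element of $E_K$ is some $\widetilde\varphi$. Proposition \ref{interpolation} therefore completes the proof of Theorem \ref{main}. It also exhibits each algebraic Witt vector as the vector of a single family, namely $m\mapsto Q(j,f_{(0,1/N)m})$, whose members lie in $K\otimes_\Q\modular$ and are holomorphic on $\upper$.

\begin{rem}[the factor $d$]
One cannot always take $d=1$. Let $K=\Q(\sqrt{-3})$. A nonzero $z\in K/O_K$ killed by $\sqrt{-3}$ is fixed by a primitive cube root of unity, so $\wp(z)=0$ and $h(z)=0=h(0)$. Hence all $\widehat f_a$ with $3a=0$ vanish at every ideal divisible by $\sqrt{-3}$. They cannot generate the characteristic vector of the ideals divisible by $3$, although it comes from a function of period $3$. So the level-by-level statements in Lemmas 4.3.2 and 4.3.3 \cite{U3} fail for this field at level $3$. The generation theorem deduced from them there remains true, by Theorem \ref{main}.
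\end{rem}

\end{document}
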